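\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\phis}{\phi_*}
\newcommand{\vphis}{\varphi_*}
\newcommand{\Hyp}{(\mathbf{H})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact asymptotics and uniform expansions for densities of exponential functionals of arbitrary subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
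We find the exact asymptotics, at the right end of the support, of the tail, the density and the derivatives of the density of the exponential functional of every non-deterministic, potentially killed subordinator. The results of Minchev and Savov and of Haas require zero drift and positive increase of the L\'evy measure. We show that their formula holds if and only if the drift is zero or the L\'evy measure is infinite, and that otherwise it holds up to an explicit gamma factor. We also give an expansion to all orders, with error bounds whose constants do not depend on the subordinator. The key is a sharp inequality for Bernstein--gamma functions on vertical lines. Positive increase turns out to characterise a different property, namely the existence of a bounded analytic extension to a cone. As an application we remove the regularity assumptions from the Yaglom limit theorems of Haas and Rivero for non-increasing self-similar Markov processes.
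\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\xi$ be a potentially killed subordinator with Laplace exponent $\phi$, killing rate $q$, drift $d$ and L\'evy measure $\mu$. Its exponential functional
\[
I_\phi=\int_0^\infty e^{-\xi_s}\,\D s
\]
takes values in $(0,1/d]$, where $1/0=\infty$. Write $f$ for its density, $\phis(z)=z/\phi(z)$, and $\vphis$ for the inverse of $\phis$. Minchev and Savov \cite[Theorem 3.1]{MS23} proved that, with an explicit constant $T$,
\begin{equation}\label{eq:G}
f^{(n)}(x)\sim G_n(x):=\frac{(-1)^ne^{-T}}{\sqrt{2\pi\phis(1)}}\,
\frac{\vphis^n(x)\sqrt{\vphis'(x)}}{x^n}
\exp\Big(-\int_{\phis(1)}^x\frac{\vphis(y)}{y}\,\D y\Big),\qquad x\to\infty,
\end{equation}
under the assumption
\[
\Hyp\qquad d=0\quad\text{and}\quad\limsup_{u\to\infty}\frac{u\phi'(u)}{\phi(u)}<1 .
\]
The second condition is known as \emph{positive increase}. They suggested that it might be necessary for \eqref{eq:G}.

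The purpose of this paper is to treat all subordinators. The answer depends on the single number
\[
\kappa:=\frac{q+\mu((0,\infty))}{d}\in(0,\infty].
\]
We prove that, for every integer $n$ with $-1\le n<\kappa$ and as $x\uparrow1/d$,
\[
f^{(n)}(x)\sim
\begin{cases}
G_n(x)&\text{if }\kappa=\infty,\\[1mm]
\dfrac{\sqrt{2\pi}\,\kappa^{\kappa-n-1/2}e^{-\kappa}}{\Gamma(\kappa-n)}\,G_n(x)&\text{if }\kappa<\infty,
\end{cases}
\]
where $n=-1$ corresponds to the tail. Thus \eqref{eq:G} holds for every driftless subordinator. It also describes the density near the finite endpoint $1/d$ whenever $d>0$ and $\mu$ is infinite. We expand $f^{(n)}/G_n$ to all orders in the inverse powers of $\vphis^2(x)/(x\vphis'(x))$, and the remainder is bounded uniformly over \emph{all} Bernstein functions. Finally, \cite[Theorem 3.1]{MS23} asserts that $f$ is analytic in a cone under $\Hyp$ and a further condition on $\mu$. We show that the further condition can be dropped, and that $\Hyp$ is necessary and sufficient for $xf(x)$ to be bounded and analytic in a cone.

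The variable $I_\phi$ is the lifetime of a non-increasing self-similar Markov process, and for this reason it appears in fragmentation, coalescence and quasi-stationarity. We refer to the surveys \cite{BY05,MS25} and recall only the work on its upper tail. Rivero \cite{R03} obtained logarithmic asymptotics under regular variation, and Maulik and Zwart \cite{MZ06} found exact asymptotics for certain compound Poisson processes. Haas and Rivero \cite{HR12} extended the logarithmic asymptotics to $\Hyp$. They also placed $I_\phi$ in the Gumbel domain of attraction under $\Hyp$, or under a two-sided regularity condition when $d>0$, and in the Weibull domain when $\kappa<\infty$. The sharpest results we know of are \eqref{eq:G} and the independent theorem of Haas \cite{H21}. The latter gives the tail and the density for unkilled subordinators under $\Hyp$, with an unspecified constant and relative error $\mathrm O(1/\vphis(x))$. Haas also notes that her iteration can be continued to higher orders under $\Hyp$.

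Our starting point is that of \cite{MS23}. We invert the Mellin transform of $I_\phi$, which Patie and Savov \cite{PS18} expressed through Bernstein--gamma functions, along the line $\Re z=\vphis(x)$, and we use a Stirling formula from \cite{BS21,MS23}. What is new is the control of the integrand. Near the saddle point we bound the higher derivatives of $\log\phis$ by its first derivative, however small the latter may be. Away from it we dominate the Mellin transform by the characteristic function of a gamma law. Neither estimate needs an assumption on $\phi$. Saddle point expansions of densities go back to Daniels \cite{D54}, and the appearance of a normal and a gamma regime agrees with the classification of limit laws of exponential families in \cite{BKR99}.

Section \ref{sec:prelim} fixes the notation, Section \ref{sec:main} states the main results and Section \ref{sec:examples} illustrates them. The estimates for Bernstein--gamma functions are stated in Section \ref{sec:BG}. The proofs are in Section \ref{sec:proofs}, and they rely on the elementary inequalities of Appendix \ref{sec:app}.

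\section{Preliminaries}\label{sec:prelim}

The Laplace exponent of $\xi$ is the Bernstein function
\begin{equation}\label{eq:phi}
\phi(z)=q+dz+\int_0^\infty(1-e^{-zy})\,\mu(\D y),\qquad \Re z\ge0,
\end{equation}
where $q,d\ge0$ and $\int_0^\infty\min\{1,y\}\mu(\D y)<\infty$. We put $\xi_s=\infty$ after the killing time. Our only standing assumption is
\[
\lambda:=q+\mu((0,\infty))\in(0,\infty],
\]
which excludes the deterministic process $\xi_s=ds$. Then $0<I_\phi<1/d$ almost surely. We have $\kappa=\lambda/d$, so $\kappa=\infty$ exactly when $d=0$ or $\mu$ is infinite. It is convenient to set
\[
f^{(-1)}(x):=-\Pb(I_\phi>x).
\]

We use the following result of \cite{PS18}; see also \cite[Sections 2 and 3.1]{MS25}. For $\Re z>0$,
\[
M(z):=\Eb\big[I_\phi^{z-1}\big]=\frac{\Gamma(z)}{W_\phi(z)},\qquad
W_\phi(z)=\frac{e^{-\gamma_\phi z}}{\phi(z)}\prod_{k=1}^\infty\frac{\phi(k)}{\phi(k+z)}e^{z\phi'(k)/\phi(k)},
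\]
where $\gamma_\phi=\lim_{j\to\infty}\big(\sum_{k=1}^j\phi'(k)/\phi(k)-\ln\phi(j)\big)$. The function $W_\phi$ is the Bernstein--gamma function of $\phi$, and it satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$. Together with Gauss's product for $\Gamma$, this gives
\begin{equation}\label{eq:Gauss}
M(z)=\lim_{j\to\infty}\phis(j)^z\,\frac{\prod_{k=1}^j\phis(k)}{\prod_{k=0}^j\phis(z+k)},\qquad M(z+1)=\phis(z)M(z).
\end{equation}

Since $\Re\phi(z)>0$ for $\Re z>0$, principal logarithms define a holomorphic function
\[
\ell(z):=\log z-\log\phi(z),\qquad \Re z>0,
\]
with $e^\ell=\phis$. For $a>0$ let
\begin{equation}\label{eq:hN}
h(a):=a\ell'(a)=1-\frac{a\phi'(a)}{\phi(a)},\qquad N(a):=ah(a),\qquad
\beta_j(a):=\frac{a^{j-1}\ell^{(j)}(a)}{\ell'(a)} .
\end{equation}
By Proposition \ref{prop:A}, we always have $0<h\le1$ and $|\beta_j|\le5\cdot2^{j-1}(j-1)!$, and
\begin{equation}\label{eq:Nlim}
N(a)\uparrow\kappa\quad\text{as }a\uparrow\infty .
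\end{equation}
If $d>0$, then $\phi(a)/a$ and $\phi'(a)$ both tend to $d$, so $h(a)\to0$. Hence $\Hyp$ is equivalent to
\[
\underline h:=\liminf_{a\to\infty}h(a)>0 .
\]

The function $\phis$ increases from $x_0:=\phis(0+)$ to $1/d$, so $\vphis$ maps $(x_0,1/d)$ onto $(0,\infty)$. Whenever a point $x\in(x_0,1/d)$ is given, we write $a=\vphis(x)$, and $h$, $N$, $\beta_j$ stand for their values at this $a$. In particular,
\begin{equation}\label{eq:Nx}
N=\frac{\vphis^2(x)}{x\vphis'(x)}\le a .
\end{equation}
For $n\ge-1$, the function $G_n$ is defined on $(x_0,1/d)$ by \eqref{eq:G}, with
\begin{equation}\label{eq:T}
T:=-\frac12\int_1^\infty \mathrm P(u)\ell''(u)\,\D u
=\frac12\int_1^\infty \mathrm P(u)\Big(\frac1{u^2}-\Big(\frac{\phi'(u)}{\phi(u)}\Big)^2+\frac{\phi''(u)}{\phi(u)}\Big)\D u
\end{equation}
and $\mathrm P(u):=(u-\lfloor u\rfloor)(1-u+\lfloor u\rfloor)$. The factor $\frac12$ is missing from the corresponding display in the arXiv version of \cite{MS23}. It is needed, as one sees from $\phi\equiv1$, for which $f(x)=e^{-x}$ and $T=1-\frac12\ln(2\pi)$.

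\section{Main results}\label{sec:main}

Set $\Theta_n(\infty):=1$ and, for $n<\kappa<\infty$,
\[
\Theta_n(\kappa):=\frac{\sqrt{2\pi}\,\kappa^{\kappa-n-1/2}e^{-\kappa}}{\Gamma(\kappa-n)} .
\]

\begin{theorem}\label{thm:main}
Let $\xi$ be any non-deterministic, potentially killed subordinator, and let $n$ be an integer with $-1\le n<\kappa$. Then $f^{(n)}$ exists and is continuous on $(0,1/d)$, and
\begin{equation}\label{eq:main}
f^{(n)}(x)\sim\Theta_n(\kappa)\,G_n(x)\qquad\text{as }x\uparrow1/d .
\end{equation}
In particular, $f\sim G_0$ if and only if $d=0$ or $\mu$ is infinite.
\end{theorem}

The next theorem is a quantitative version. It is an inequality at each fixed $x$, with a constant that does not depend on $\phi$.

\begin{theorem}\label{thm:exp}
For all integers $n\ge-1$ and $m\ge1$ there is a constant $K_{n,m}$ such that, for every Bernstein function $\phi$ with $\lambda>0$ and every $x\in(x_0,1/d)$ with $N\ge n+3$,
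\begin{equation}\label{eq:exp}
\bigg|\frac{f^{(n)}(x)}{G_n(x)}-1-\sum_{k=1}^{m-1}\frac{c_{n,k}}{N^k}\bigg|\le\frac{K_{n,m}}{N^m}.
\end{equation}
The coefficient $c_{n,k}$, given by \eqref{eq:cnk}, is a polynomial in $h,\beta_2,\dots,\beta_{2k+1}$ that depends only on $n$ and $k$. It is therefore bounded uniformly in $\phi$ and $x$. The first one is
\begin{equation}\label{eq:c1}
c_{n,1}=\frac{3\beta_3-5\beta_2^2-h^2}{24}+\frac{n(1+\beta_2)}2-\frac{n^2(1-h)}2 .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:Nlim}, the inequality \eqref{eq:exp} is a complete asymptotic expansion as $x\uparrow1/d$ whenever $\kappa=\infty$. Under $\Hyp$ the quantities $N$ and $\vphis(x)$ are comparable. The case $m=1$ then gives the error $\mathrm O(1/\vphis(x))$ of \cite{H21}, now with an explicit leading constant, with killing and for all derivatives. Without $\Hyp$ that error bound can fail, and $1/N$ cannot be improved; see Section \ref{ex:log}.
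\end{remark}

\begin{remark}
The number $\kappa$ appears in \cite{PS18} as the rate of polynomial decay of $M$, and that paper studies the smoothness of $f$ in detail. We include the smoothness in Theorem \ref{thm:main} only because it comes with the proof. For finite $\kappa$, the new point compared with the Weibull case of \cite{HR12} is the exact equivalent of the tail, the density and the derivatives.
\end{remark}

We now identify the property that positive increase does govern.

\begin{theorem}\label{thm:cone}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Assumption $\Hyp$ holds.
\item For some $\theta>0$ we have $|M(1+ib)|=\mathrm O(e^{-\theta|b|})$ as $|b|\to\infty$.
\item For some $\theta>0$, the function $x\mapsto xf(x)$ on $(0,\infty)$ extends to a bounded holomorphic function on the cone $\{\zeta\neq0:|\arg\zeta|<\theta\}$.
\end{enumerate}
When they hold, one can take $\theta=\frac25\underline h$ in (ii) and (iii).
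\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{MS23}, analyticity in a cone of unspecified angle is obtained from $\Hyp$ together with $\limsup_{y\downarrow0}\mu((2y,\infty))/\mu((y,\infty))<1$. We do not claim that $\frac25$ is the best constant. It cannot exceed $\pi/2$, because $M=\Gamma^{1-\alpha}$ and $h\equiv1-\alpha$ for $\phi(z)=z^\alpha$. Boundedness is part of (iii), and we make no assertion about unbounded extensions when $\Hyp$ fails.
\end{remark}

For the last result, let $X_t:=\exp(-\xi_{\tau(t)})$ with $\tau(t):=\inf\{s:\int_0^se^{-\xi_r}\D r>t\}$. This is the non-increasing self-similar Markov process associated with $\xi$ by the Lamperti transformation, and its lifetime is $I_\phi$. Let $R$ be the positive random variable with $\Eb[R^{z-1}]=W_\phi(z)$; see \cite{BY01,PS18}.

\begin{corollary}\label{cor:Yaglom}
Suppose that $d=0$ or that $\mu$ is infinite. Then the following hold as $x\uparrow1/d$.
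\begin{enumerate}[label=(\roman*)]
\item Given $I_\phi>x$, the variable $(I_\phi-x)\vphis(x)/x$ converges in law to a standard exponential variable. Thus $I_\phi$ belongs to the Gumbel domain of attraction.
\item Given $I_\phi>x$, the variable $X_x\,\vphis(x)/x$ converges in law to $R$.
\item The density $p(u)=e^uf(e^u)$ of $\ln I_\phi$ is ultimately strictly log-concave. More precisely,
\[
(\ln p)''(\ln x)=-x\vphis'(x)\big(1+\mathrm O(1/N)\big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Haas and Rivero \cite[Theorems 1.2 and 1.4]{HR12} prove the Gumbel property and the Yaglom limit under regularity conditions on $\mu$, and the passage from (i) to (ii) is theirs. They also show that the Gumbel property forces $\kappa=\infty$, and they settle the case $\kappa<\infty$ in \cite[Theorem 1.5]{HR12}. The corollary therefore completes their classification: a Yaglom limit exists for every non-deterministic subordinator, and $I_\phi$ is in the Gumbel domain if and only if $\kappa=\infty$.
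\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A driftless subordinator without positive increase}\label{ex:log}
The function $\phi(z)=z/\log(1+z)$ is a complete Bernstein function \cite[Chapter 7]{SSV}, and it has $d=0$. Here $\vphis(x)=e^x-1$ and $N\sim e^x/x$. Moreover $h\to0$, $\beta_2\to-1$ and $\beta_3\to2$ as $x\to\infty$. So $\Hyp$ fails, and Theorem \ref{thm:exp} with $m=2$ yields
\[
f^{(n)}(x)=\frac{(-1)^ne^{-T}}{\sqrt{2\pi\ln2}}\Big(\frac{e^x-1}{x}\Big)^n
\exp\Big(\frac x2-\int_{\ln2}^x\frac{e^y-1}{y}\,\D y\Big)
\Big(1+\Big(\frac1{24}-\frac{n^2}2+\mathrm o(1)\Big)xe^{-x}\Big).
\]
The relative error in \eqref{eq:G} is of exact order $1/N$, and it is not $\mathrm O(1/\vphis(x))$.

\subsection{A stable subordinator with drift}
Let $\phi(z)=z+\sqrt z$. Then $\vphis(x)=x^2/(1-x)^2$ and $N=x^2/(2(1-x))$ on $(0,1)$. Hence, as $x\uparrow1$,
\[
f(x)=\frac{e^{2-T}}{\sqrt{2\pi}}\,(1-x)^{-5/2}e^{-1/(1-x)}\big(1+\mathrm O(1-x)\big).
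\]

\subsection{A killed drift}\label{ex:killed}
Let $\phi(z)=q+z$, so that $\kappa=q$ and $f(x)=q(1-x)^{q-1}$. We have $\vphis(x)=qx/(1-x)$. Lemma \ref{lem:Stirling}, applied to $M(z)=\Gamma(z)\Gamma(1+q)/\Gamma(z+q)$ as $z\to\infty$, gives $e^{-T}=\Gamma(1+q)e^q(1+q)^{-q-1/2}$. Substitution in \eqref{eq:G} shows that $f=\Theta_0(q)G_0$ identically. This is an independent check of the gamma factor.

\subsection{Small discount rates}
The uniformity in Theorem \ref{thm:exp} allows $\phi$ to vary while $x$ stays fixed. Suppose that $q=0$ and $\mathfrak m:=\phi'(0+)<\infty$. The variable $\varepsilon\int_0^\infty e^{-\varepsilon\xi_s}\D s$ is the exponential functional associated with $\phi(\varepsilon z)/\varepsilon$. For this exponent, $\vphis$ and $N$ become $\vphis/\varepsilon$ and $N/\varepsilon$, the number $\phis(1)$ becomes $\phis(\varepsilon)$, and the constant \eqref{eq:T} lies in $[0,h(\varepsilon)/8]$. Since $h(0+)=0$, this constant tends to $0$, and also $\int_{1/\mathfrak m}^{\phis(\varepsilon)}\vphis(y)\D y/y=\int_0^\varepsilon h(u)\D u=\mathrm o(\varepsilon)$. So at each $x\in(1/\mathfrak m,1/d)$ the density $f_\varepsilon$ of the variable satisfies the sharp large deviation estimate
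\[
f_\varepsilon(x)\sim\sqrt{\frac{\mathfrak m\,\vphis'(x)}{2\pi\varepsilon}}\,
\exp\Big(-\frac1\varepsilon\int_{1/\mathfrak m}^x\frac{\vphis(y)}y\,\D y\Big),\qquad\varepsilon\downarrow0 .
\]

\section{Some results on Bernstein--gamma functions}\label{sec:BG}

The first statement is a form of the Stirling representation in \cite[Theorem 2.9]{BS21} and \cite[Lemma 5.1]{MS23}. We give a proof because we need remainder bounds that are uniform in $\phi$. The $B_{2j}$ are the Bernoulli numbers.

\begin{lemma}\label{lem:Stirling}
For $\Re z>0$,
\begin{equation}\label{eq:Stirling}
M(z)=\sqrt{\phis(1)}\,\exp\Big(-T+\int_1^z\ell(w)\,\D w-\frac{\ell(z)}2+E(z)\Big),
\end{equation}
where $E(z):=-\frac12\int_0^\infty\mathrm P(u)\ell''(z+u)\,\D u$. We have $|E(z)|\le1/(2\Re z)$, and $E\ge0$ on $(0,\infty)$. For each $m\ge1$,
\begin{equation}\label{eq:EM}
E(z)=\sum_{j=1}^m\frac{B_{2j}}{(2j)!}\ell^{(2j-1)}(z)+R_m(z),\qquad|R_m(z)|\le\frac{C_m}{(\Re z)^{2m}},
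\end{equation}
where $C_m$ depends only on $m$.
\end{lemma}

The next theorem is the estimate that replaces positive increase.

\begin{theorem}\label{thm:Bern}
For all $a>0$ and $b\ge0$,
\begin{equation}\label{eq:arg}
\arg\phis(a+ib)=\Im\ell(a+ib)\ge N(a)\,\frac b{a^2+b^2}.
\end{equation}
Consequently, for all $a>0$ and $b\in\Rb$,
\begin{equation}\label{eq:key}
|M(a+ib)|\le e^{1/(2a)}M(a)\Big(1+\frac{b^2}{a^2}\Big)^{-N(a)/2}.
\end{equation}
\end{theorem}

\begin{remark}
The last factor in \eqref{eq:key} is the modulus of the characteristic function of a gamma law with shape $N(a)$ and rate $a$. The exponent cannot be multiplied by any constant larger than $1$, since $|M(a+ias)|/M(a)\to(1+s^2)^{-\kappa/2}$ as $a\to\infty$ in the example of Section \ref{ex:killed}. For comparison, \cite[Theorem 5.3]{MS23} gives a lower bound of order $a/b$ for the argument under $\Hyp$, for large $a$ and $b/a$ bounded below.
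\end{remark}

\begin{corollary}\label{cor:decay}
Let $D:=\liminf_{b\to\infty}\big(-b^{-1}\ln|M(1+ib)|\big)$. Then $D\ge\frac{\ln5}4\,\underline h$, and $D=0$ if $\underline h=0$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We first prove the results of Section \ref{sec:main}, using those of Section \ref{sec:BG}. Given $x\in(x_0,1/d)$ and $a=\vphis(x)$, define
\[
\Lambda(w):=\frac{\ell(a(1+w))-\ell(a)}h,\qquad\Re w>-1 .
\]
Then $\Lambda(0)=0$, $\Lambda'(0)=1$ and $\Lambda^{(j)}(0)=\beta_j$. By Proposition \ref{prop:A}\ref{A3},
\begin{equation}\label{eq:Lambda}
|\Lambda'(w)|\le5\qquad\text{for }|w|\le\tfrac12 .
\end{equation}
Write $(z)_n:=\Gamma(z+n)/\Gamma(z)$, so that $(z)_{-1}=1/(z-1)$. For $s\in\Rb$ and $z=a(1+is)$ put
\begin{equation}\label{eq:J}
J_n(s):=\frac{(z)_n}{a^n}\exp\Big(N\int_0^{is}\Lambda(w)\,\D w-\frac h2\Lambda(is)+E(z)\Big).
\end{equation}

\begin{lemma}\label{lem:inv}
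Let $n\ge-1$ and $a=\vphis(x)\ge2$. Then, for $z=a(1+is)$,
\begin{equation}\label{eq:integrand}
\frac{(-1)^na}{2\pi}\,x^{-z-n}(z)_nM(z)=G_n(x)\sqrt{\frac N{2\pi}}\,J_n(s),
\end{equation}
and, with $C_n$ depending only on $n$,
\begin{equation}\label{eq:Jbound}
|J_n(s)|\le C_n(1+s^2)^{(n-N)/2}.
\end{equation}
If $N>n+1$, then $f^{(n)}$ exists and is continuous on $(0,\infty)$, and
\begin{equation}\label{eq:ratio}
\frac{f^{(n)}(x)}{G_n(x)}=\sqrt{\frac N{2\pi}}\int_\Rb J_n(s)\,\D s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell(a)=\ln x$. Integration by parts and the substitution $y=\phis(u)$ give
\[
\int_1^a\ell(u)\,\D u=a\ln x-\ln\phis(1)-\int_{\phis(1)}^x\frac{\vphis(y)}y\,\D y .
\]
Combining this with \eqref{eq:Stirling} and \eqref{eq:Nx}, we get
\[
G_n(x)=\Big(-\frac ax\Big)^n\frac a{\sqrt{2\pi N}}\,x^{-a}M(a)e^{-E(a)} .
\]
From \eqref{eq:Stirling} and $N=ah$ we also get
\[
J_n(s)=\frac{(z)_n}{a^n}\,x^{a-z}\,\frac{M(z)}{M(a)}\,e^{E(a)} .
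\]
These two identities give \eqref{eq:integrand}. Since $|z|\ge2$, we have $|(z)_n|\le n!\,|z|^n$ for $n\ge0$ and $|(z)_{-1}|\le2/|z|$. So \eqref{eq:Jbound} follows from \eqref{eq:key} and $E(a)\le\frac14$.

If $N>n+1$, then $(z)_nM(z)$ is absolutely integrable on the line $\Re z=a$. For $n\ge0$, Mellin inversion and differentiation under the integral sign show that $I_\phi$ has a density of class $C^n$ on $(0,\infty)$, with
\[
f^{(n)}(y)=\frac{(-1)^n}{2\pi i}\int_{\Re z=a}y^{-z-n}(z)_nM(z)\,\D z,\qquad y>0 .
\]
The same formula holds for $n=-1$, because $\int_0^\infty y^{z-2}\Pb(I_\phi>y)\D y=M(z)/(z-1)$ for $\Re z>1$. Taking $y=x$ and using \eqref{eq:integrand} gives \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Fix $n$ and $m$. In this proof $C$ denotes constants that depend only on $n$ and $m$. Since $a\ge N\ge n+3\ge2$, Lemma \ref{lem:inv} applies. Let $N_0:=\max\{4^6,2n+4\}$. If $n+3\le N\le N_0$, then $|f^{(n)}(x)/G_n(x)|\le C$ by \eqref{eq:Jbound} and \eqref{eq:ratio}. The coefficients constructed below are bounded by $C$, so \eqref{eq:exp} holds in this range. From now on assume that $N\ge N_0$, and put $\epsilon:=N^{-1/2}$. Then $1/a=h\epsilon^2$ and
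\begin{equation}\label{eq:ratio2}
\frac{f^{(n)}(x)}{G_n(x)}=\frac1{\sqrt{2\pi}}\int_\Rb J_n(\epsilon t)\,\D t .
\end{equation}

\emph{Step 1: an auxiliary holomorphic function.} We keep $h$ and $\Lambda$ fixed and replace $\epsilon$ by a complex variable $\zeta$. For $t\in\Rb$ and $|\zeta|\le\delta(t):=\frac14(1+|t|)^{-3}$, define
\begin{align*}
Q(\zeta,t)&:=\frac1{\zeta^2}\int_0^{i\zeta t}\big(\Lambda(w)-w\big)\D w-\frac h2\Lambda(i\zeta t)
+\sum_{j=1}^m\frac{B_{2j}}{(2j)!}h^{2j}\zeta^{4j-2}\Lambda^{(2j-1)}(i\zeta t),\\
\pi_n(\zeta,t)&:=\prod_{j=0}^{n-1}(1+i\zeta t+jh\zeta^2)\quad(n\ge0),\qquad
\pi_{-1}(\zeta,t):=\frac1{1+i\zeta t-h\zeta^2},
\end{align*}
and $H:=\pi_ne^Q$. Note that $|\zeta t|\le\frac14$. By \eqref{eq:Lambda} and Cauchy's estimates, on $|w|\le\frac14$ we have $|\Lambda(w)-w|\le C|w|^2$ and $|\Lambda^{(j)}(w)|\le C$ for $0\le j\le2m$. The first term of $Q$ therefore has a removable singularity at $\zeta=0$ and is bounded by $C|\zeta||t|^3\le C$. The other terms of $Q$ are bounded by $C$, and so is $\pi_n$, because $0<h\le1$. Hence $H(\cdot,t)$ is holomorphic on the disc $|\zeta|\le\delta(t)$, and $|H|\le C$ there.

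Write $H(\zeta,t)=\sum_{k\ge0}H_k(t)\zeta^k$. Cauchy's estimates give $|H_k(t)|\le C\delta(t)^{-k}$, and so
\begin{equation}\label{eq:Taylor}
\Big|H(\zeta,t)-\sum_{k<2m}H_k(t)\zeta^k\Big|\le C(1+|t|)^{6m}|\zeta|^{2m}\qquad\text{for }|\zeta|\le\tfrac12\delta(t).
\end{equation}
We have $H_0=1$. Expanding $\Lambda$ at $0$ shows that, for $k<2m$, the function $H_k$ is a polynomial in $t,h,\beta_2,\dots,\beta_{k+1}$ that depends only on $n$ and $k$. Since $H(-\zeta,-t)=H(\zeta,t)$, it is odd in $t$ when $k$ is odd. We set
\begin{equation}\label{eq:cnk}
c_{n,k}:=\frac1{\sqrt{2\pi}}\int_\Rb H_{2k}(t)e^{-t^2/2}\,\D t .
\end{equation}

\emph{Step 2: the central region.} Let $t_N:=\frac12N^{1/6}-1$, and note that $t_N\ge\frac14N^{1/6}$. For $|t|\le t_N$ we have $\epsilon\le\frac12\delta(t)$. With $z=a(1+i\epsilon t)$, the relation $1/a=h\epsilon^2$ gives
\[
\frac{(z)_n}{a^n}=\pi_n(\epsilon,t),\qquad\ell^{(2j-1)}(z)=h^{2j}\epsilon^{4j-2}\Lambda^{(2j-1)}(i\epsilon t).
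\]
Inserting \eqref{eq:EM} into \eqref{eq:J}, we obtain
\[
J_n(\epsilon t)=e^{-t^2/2}H(\epsilon,t)e^{R_m(z)},\qquad|R_m(z)|\le Ca^{-2m}\le CN^{-m}.
\]
By \eqref{eq:Taylor}, it follows that
\[
\int_{|t|\le t_N}\Big|J_n(\epsilon t)-e^{-t^2/2}\sum_{k<2m}H_k(t)\epsilon^k\Big|\,\D t\le CN^{-m}.
\]

\emph{Step 3: the outer region.} We have $(N-n)/2\ge N/4+1$ and $t_N^2\le N$. So \eqref{eq:Jbound} and the inequality $\ln(1+y)\ge y/2$ on $[0,1]$ give
\[
\int_{|t|>t_N}|J_n(\epsilon t)|\,\D t\le C\Big(1+\frac{t_N^2}N\Big)^{-N/4}\int_\Rb\frac{\D t}{1+t^2/N}\le C\sqrt N\,e^{-t_N^2/8}\le CN^{-m}.
\]
Also $\int_{|t|>t_N}|H_k(t)|e^{-t^2/2}\D t\le CN^{-m}$ for $k<2m$. We substitute the bounds of Steps 2 and 3 in \eqref{eq:ratio2}. The terms with odd $k$ integrate to zero, and \eqref{eq:exp} follows.

\emph{Step 4: the first coefficient.} For every $n\ge-1$,
\[
Q+\log\pi_n=i\zeta\Big(\Big(n-\frac h2\Big)t-\frac{\beta_2t^3}6\Big)
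+\zeta^2\Big(\frac{\beta_3t^4}{24}+\frac{(h\beta_2+2n)t^2}4+\frac{h^2}{12}+\frac{n(n-1)h}2\Big)+\mathrm O(\zeta^3).
\]
The Gaussian moments of orders $2$, $4$, $6$ are $1$, $3$, $15$. Hence
\[
c_{n,1}=\frac{\beta_3}8+\frac{h\beta_2+2n}4+\frac{h^2}{12}+\frac{n(n-1)h}2
-\frac12\Big(\Big(n-\frac h2\Big)^2-\Big(n-\frac h2\Big)\beta_2+\frac{5\beta_2^2}{12}\Big),
\]
which simplifies to \eqref{eq:c1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit $x\uparrow1/d$ corresponds to $a\uparrow\infty$. If $\kappa=\infty$, then $N\to\infty$ by \eqref{eq:Nlim}, and the claim follows from Lemma \ref{lem:inv} and Theorem \ref{thm:exp} with $m=1$.

Let $\kappa<\infty$, so that $d>0$ and $\lambda<\infty$. The function
\[
\phi_0(z):=\phi(z)-dz=\lambda-\int_0^\infty e^{-zy}\mu(\D y)
\]
satisfies $|\phi_0|\le2\lambda$, and $\phi_0(z)\to\lambda$ as $\Re z\to\infty$, uniformly in $\Im z$. For large $\Re z$ we have $\ell(z)=-\ln d-\log(1+\phi_0(z)/(dz))$. Thus $z(\ell(z)+\ln d)\to-\kappa$ in the same sense. Consequently, uniformly in $s\in\Rb$,
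\[
N\Lambda(is)=a\big(\ell(a(1+is))-\ell(a)\big)\longrightarrow\kappa-\frac\kappa{1+is}\qquad\text{as }a\to\infty .
\]
Also $h\Lambda(is)=N\Lambda(is)/a\to0$ and $E(z)\to0$. So \eqref{eq:J} gives, for each $s$,
\begin{equation}\label{eq:Jlim}
J_n(s)\longrightarrow(1+is)^{n-\kappa}e^{i\kappa s}.
\end{equation}
Fourier inversion for the gamma density of shape $\kappa-n$, evaluated at the point $\kappa$, shows that
\begin{equation}\label{eq:gammaint}
\sqrt{\frac\kappa{2\pi}}\int_\Rb(1+is)^{n-\kappa}e^{i\kappa s}\,\D s
=\sqrt{2\pi\kappa}\,\frac{\kappa^{\kappa-n-1}e^{-\kappa}}{\Gamma(\kappa-n)}=\Theta_n(\kappa)\qquad\text{if }n<\kappa-1 .
\end{equation}
For $n<\kappa-1$, we have $N>n+1$ for large $a$, and since $N$ increases, \eqref{eq:Jbound} supplies an integrable majorant. Then \eqref{eq:main} follows from \eqref{eq:ratio}, \eqref{eq:Jlim} and \eqref{eq:gammaint}. This covers $n=-1$ for every $\kappa>0$.

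It remains to treat $\kappa-1\le n<\kappa$, in which case $n\ge0$. We gain one power of decay by multiplying the law by $1-dx$. This step is the Mellin form of the integral equation for $f$ in \cite{CPY97,PRS13}. By \eqref{eq:Gauss}, the measure $(1-dx)\Pb(I_\phi\in\D x)$ has Mellin transform
\[
M(z)-dM(z+1)=\frac{\phi_0(z)}{\phi(z)}M(z).
\]
For $z=a(1+is)$ with $a\ge4\kappa$ we have $|\phi(z)|\ge d|z|-2\lambda\ge d|z|/2$. Therefore
\[
\Big|\frac{a\phi_0(z)}{\phi(z)}\Big|\le\frac{4\kappa}{|1+is|},\qquad\text{and}\qquad
\frac{a\phi_0(z)}{\phi(z)}\longrightarrow\frac\kappa{1+is}\quad\text{as }a\to\infty .
\]
For large $a$ we have $N>n$, so $(z)_nM(z)\phi_0(z)/\phi(z)$ is absolutely integrable on $\Re z=a$. The measure thus has a density $g$ of class $C^n$ on $(0,\infty)$. Hence $f(x)=g(x)/(1-dx)$ is of class $C^n$ on $(0,1/d)$. By Mellin inversion, \eqref{eq:integrand}, dominated convergence, and \eqref{eq:gammaint} with $n-1$ in place of $n$,
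\[
\frac{ag^{(n)}(x)}{G_n(x)}=\sqrt{\frac N{2\pi}}\int_\Rb\frac{a\phi_0(z)}{\phi(z)}J_n(s)\,\D s\longrightarrow\kappa\,\Theta_{n-1}(\kappa).
\]
Now $g^{(n)}=(1-dx)f^{(n)}-ndf^{(n-1)}$ and $aG_{n-1}=-xG_n$. The theorem is already proved for $n-1$, so
\[
a(1-dx)\frac{f^{(n)}(x)}{G_n(x)}=\frac{ag^{(n)}(x)}{G_n(x)}-ndx\,\frac{f^{(n-1)}(x)}{G_{n-1}(x)}
\longrightarrow(\kappa-n)\Theta_{n-1}(\kappa)=\kappa\,\Theta_n(\kappa).
\]
Since $a(1-dx)=a\phi_0(a)/\phi(a)\to\kappa$, this proves \eqref{eq:main}.

The last assertion holds because Stirling's inequality $\Gamma(\kappa)>\sqrt{2\pi}\kappa^{\kappa-1/2}e^{-\kappa}$ gives $\Theta_0(\kappa)<1$ for finite $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Since $|M(1+ib)|$ is even in $b$, Corollary \ref{cor:decay} shows that (i) and (ii) are equivalent. As $\frac14\ln5>\frac25$, it also shows that under (i), statement (ii) holds with some $\theta>\frac25\underline h$. If (ii) holds with a given $\theta$, then
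\[
\zeta\longmapsto\frac1{2\pi}\int_\Rb\zeta^{-ib}M(1+ib)\,\D b
\]
is bounded and holomorphic on $|\arg\zeta|<\theta'$ for every $\theta'<\theta$. By Mellin inversion it equals $xf(x)$ at $\zeta=x>0$. This gives (iii), with the stated angle.

Now assume (iii). Then $p(u)=e^uf(e^u)$ is bounded and holomorphic on the strip $|\Im u|<\theta$. In particular there is $L>0$ such that, on $\Rb$, we have $0\le p\le L$ and $|p'|\le L$. For $u_0\in\Rb$, it follows that $p\ge p(u_0)/2$ on the interval $|u-u_0|\le p(u_0)/(2L)$, whose half-length is at most $\frac12$. Since $\int_\Rb e^{|u|/2}p(u)\D u\le M(\frac12)+M(\frac32)<\infty$, we obtain
\[
\frac{p(u_0)^2}{2L}\le\int_{|u-u_0|\le1/2}p(u)\,\D u\le Ce^{-|u_0|/2}.
\]
So $p$ decays exponentially on $\Rb$. Apply the two-constants theorem in the upper and lower half-discs with centre $u_0$ and radius $3\theta/4$. The harmonic measure of the diameter at $u_0+iv$ is bounded below for $0<|v|\le\theta/2$. Hence $|p(u_0+iv)|\le C'e^{-c|u_0|}$ for all $|v|\le\theta/2$, with constants $C',c>0$ independent of $u_0$. We may therefore move the line of integration in $M(1+ib)=\int_\Rb e^{ibu}p(u)\D u$ to $\Im u=\frac\theta2\operatorname{sgn}b$. This gives $|M(1+ib)|=\mathrm O(e^{-\theta|b|/2})$, which is (ii).
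\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Yaglom}]
(i) We verify the von Mises condition. Let $\sigma(x):=\Pb(I_\phi>x)/f(x)$. Theorem \ref{thm:main} and the identity $G_1G_{-1}=G_0^2$ give
\[
\sigma(x)\sim\frac x{\vphis(x)},\qquad\sigma'(x)=-1+\frac{f'(x)f^{(-1)}(x)}{f^2(x)}\longrightarrow0 .
\]
If $d>0$, then also $\sigma(x)\to0$, and so $\sigma(x)=\mathrm o(1/d-x)$. In all cases, for fixed $s>0$ we eventually have $x+s\sigma(x)<1/d$, and $\sigma(x+v\sigma(x))/\sigma(x)\to1$ uniformly in $v\in[0,s]$. Hence
\[
\Pb\big(I_\phi>x+s\sigma(x)\mid I_\phi>x\big)=\exp\Big(-\int_0^s\frac{\sigma(x)}{\sigma(x+v\sigma(x))}\,\D v\Big)\longrightarrow e^{-s}.
\]

(ii) We argue as in \cite{HR12}. By the strong Markov property at $\tau(x)$, on $\{I_\phi>x\}$ we have $I_\phi-x=X_x\tilde I$, where $\tilde I$ is a copy of $I_\phi$ independent of the past. So (i) gives, for $b\in\Rb$,
\[
\Eb\Big[\big(X_x\vphis(x)/x\big)^{ib}\,\Big|\,I_\phi>x\Big]M(1+ib)\longrightarrow\Gamma(1+ib).
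\]
The function $M$ has no zeros by \eqref{eq:Stirling}, so the conditional expectation tends to $W_\phi(1+ib)=\Eb[R^{ib}]$. L\'evy's continuity theorem, applied to the logarithms, proves the claim.

(iii) By \eqref{eq:c1} we have $c_{2,1}-2c_{1,1}+c_{0,1}=-(1-h)$. Theorem \ref{thm:exp} with $m=2$ then gives
\begin{align*}
(\ln p)''(\ln x)&=\frac{xf'(x)}{f(x)}+x^2\,\frac{f''(x)f(x)-f'(x)^2}{f^2(x)}\\
&=-a+\mathrm O\Big(\frac aN\Big)-\frac{(1-h)a^2}N+\mathrm O\Big(\frac{a^2}{N^2}\Big).
\end{align*}
Since $a=ha^2/N$ and $N\le a$, this equals $-(a^2/N)(1+\mathrm O(1/N))$. Finally $a^2/N=x\vphis'(x)$ by \eqref{eq:Nx}.
\end{proof}

We turn to the results of Section \ref{sec:BG}.

\begin{proof}[Proof of Lemma \ref{lem:Stirling}]
The trapezoidal rule with integral remainder reads
\[
\sum_{k=0}^j\ell(z+k)=\int_z^{z+j}\ell(w)\,\D w+\frac{\ell(z)+\ell(z+j)}2+\frac12\int_0^j\mathrm P(u)\ell''(z+u)\,\D u .
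\]
Apply it also to $\sum_{k=1}^j\ell(k)$, and insert both expressions in \eqref{eq:Gauss}. By Proposition \ref{prop:A}\ref{A4}, the quantities $\int_j^{j+z}\ell(w)\D w-z\ell(j)$ and $\ell(z+j)-\ell(j)$ tend to $0$ as $j\to\infty$, and the integrals of $\mathrm P\ell''$ converge. What remains in the exponent is
\[
\int_1^z\ell(w)\,\D w+\frac{\ell(1)-\ell(z)}2+E(z)-E(1).
\]
As $E(1)=T$, this is \eqref{eq:Stirling}. The bounds $0\le\mathrm P\le\frac14$ and $|\ell''(w)|\le4/(\Re w)^2$ give $|E(z)|\le1/(2\Re z)$. On $(0,\infty)$ we have $\ell''\le0$, and hence $E\ge0$.

Let $\tilde B_k$ be the periodic Bernoulli functions, so that $\mathrm P=B_2-\tilde B_2$. Repeated integration by parts gives the identity in \eqref{eq:EM} with
\[
R_m(z)=-\frac1{(2m+1)!}\int_0^\infty\tilde B_{2m+1}(u)\,\ell^{(2m+1)}(z+u)\,\D u .
\]
The bound on $R_m$ follows from Proposition \ref{prop:A}\ref{A4}.
\end{proof}

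\begin{proof}[Proof of Theorem \ref{thm:Bern}]
Let $z=a+ib$ with $b>0$, and let $\vartheta:=\Im\ell(z)=\arg z-\arg\phi(z)\in(-\pi,\pi)$. By Proposition \ref{prop:A}\ref{A1},
\[
b\Re\phi(z)-a\Im\phi(z)\ge b\big(\phi(a)-a\phi'(a)\big)=b\,h(a)\phi(a)>0,\qquad|\phi(z)|\le\frac{|z|}a\phi(a).
\]
Therefore
\[
\sin\vartheta=\frac{b\Re\phi(z)-a\Im\phi(z)}{|z|\,|\phi(z)|}\ge\frac{ah(a)\,b}{|z|^2}>0 .
\]
So $\vartheta\in(0,\pi)$, and $\vartheta\ge\sin\vartheta$ gives \eqref{eq:arg}. For $b\ge0$ put
\[
A(a,b):=\int_0^b\Im\ell(a+iw)\,\D w,\qquad\rho(a,b):=\ln\frac{|\phis(a+ib)|}{\phis(a)} .
\]
Integration of \eqref{eq:arg} and Proposition \ref{prop:A}\ref{A1} yield
\begin{equation}\label{eq:Arho}
A(a,b)\ge\frac{N(a)}2\ln\Big(1+\frac{b^2}{a^2}\Big),\qquad0\le\rho(a,b)\le\frac12\ln\Big(1+\frac{b^2}{a^2}\Big).
\end{equation}
Taking moduli in \eqref{eq:Stirling}, we get
\begin{equation}\label{eq:modulus}
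\frac{|M(a+ib)|}{M(a)}=\exp\Big(-A(a,b)-\frac{\rho(a,b)}2+\Re E(a+ib)-E(a)\Big).
\end{equation}
Since $\Re E(a+ib)-E(a)\le1/(2a)$, this proves \eqref{eq:key} for $b\ge0$. The case $b<0$ follows by conjugation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
By \eqref{eq:Arho} and \eqref{eq:modulus}, $D=\liminf_{b\to\infty}A(1,b)/b$. We have
\[
\partial_aA(a,b)=\int_0^b\Im\ell'(a+iw)\,\D w=-\rho(a,b).
\]
Also $A(a,b)\to0$ as $a\to\infty$, because $|\Im\ell(a+iw)|\le2|w|/a$ by Proposition \ref{prop:A}\ref{A4}. Hence
\begin{equation}\label{eq:Aint}
A(a,b)=\int_a^\infty\rho(u,b)\,\D u ,
\end{equation}
which is the analogue for $\phis$ of an identity in \cite{PS18}. In particular $A(a,b)$ is non-increasing in $a$. For $b\ge2$, \eqref{eq:Arho} then gives
\[
A(1,b)\ge A(b/2,b)\ge\frac{\ln5}2N(b/2)=\frac{\ln5}4\,h(b/2)\,b ,
\]
which is the first claim.

Suppose now that $h(b_k)\to0$ along a sequence $b_k\to\infty$. By \eqref{eq:Aint},
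\[
\frac{A(1,b_k)}{b_k}\le\int_0^\infty\rho(vb_k,b_k)\,\D v .
\]
By \eqref{eq:Arho}, the integrand is at most $\frac12\ln(1+v^{-2})$, which is integrable on $(0,\infty)$. For fixed $v$, Proposition \ref{prop:A}\ref{A2} and \ref{A3} give
\[
\rho(vb_k,b_k)\le\int_0^{b_k}|\ell'(vb_k+iw)|\,\D w\le\sqrt{1+v^{-2}}\,\max\{1,v^{-2}\}\,h(b_k)\longrightarrow0 .
\]
Dominated convergence shows that $D=0$.
\end{proof}

\appendix
\section{Auxiliary results on Bernstein functions}\label{sec:app}

Items \ref{A1} and \ref{A4} below are standard; compare the appendices of \cite{BS21,MS23}. Item \ref{A3} is the relative bound on which the local analysis rests.

\begin{proposition}\label{prop:A}
Let $\phi$ be a Bernstein function with $\lambda>0$, and let $z=a+ib$ with $a>0$.
\begin{enumerate}[label=(\arabic*)]
\item\label{A1} We have $\Re\phi(z)\ge\phi(a)>0$, $|\Im\phi(z)|\le|b|\phi'(a)$ and
\[
\phi(a)\le|\phi(z)|\le\frac{|z|}a\phi(a).
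\]
\item\label{A2} On $(0,\infty)$ we have $0<h\le1$, the function $\phis$ increases to $1/d$, the function $N$ increases to $\kappa$, and $\ell'$ is non-increasing. Consequently,
\[
\ell'(u)\le\max\{1,a^2/u^2\}\,\ell'(a)\qquad\text{for all }u>0 .
\]
\item\label{A3} We have $|\ell'(z)|\le\frac{|z|}a\ell'(a)$. Moreover $|\ell'(w)|\le5\ell'(a)$ for $|w-a|\le a/2$, and $|\beta_j(a)|\le5\cdot2^{j-1}(j-1)!$ for $j\ge1$.
\item\label{A4} We have $|\ell'(z)|\le2/a$, $|\ell''(z)|\le4/a^2$, and $|\ell^{(k)}(z)|\le2^{k+1}(k-1)!\,a^{-k}$ for $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and Fubini's theorem,
\[
F(z):=\frac{\phi(z)}z=d+\int_0^\infty e^{-zy}\big(q+\mu((y,\infty))\big)\,\D y .
\]
Thus $F$ is the Laplace transform of a positive measure, and so $|F(z)|\le F(a)$ and $|F'(z)|\le-F'(a)$.

\ref{A1} The first two bounds follow from \eqref{eq:phi}, using $\cos(by)\le1$ and $|\sin(by)|\le|b|y$. The lower bound for $|\phi(z)|$ follows from the first of them, and the upper bound is $|F(z)|\le F(a)$.

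\ref{A2} The function
\[
\chi(a):=\phi(a)-a\phi'(a)=q+\int_0^\infty\big(1-(1+ay)e^{-ay}\big)\mu(\D y)
\]
is positive and non-decreasing, and it tends to $\lambda$ by monotone convergence. Hence $h=\chi/\phi\in(0,1]$. Since $F$ decreases to $d$, the function $\phis=1/F$ increases to $1/d$, and $N=\phis\chi$ increases to $\lambda/d=\kappa$. By the Cauchy--Schwarz inequality $F$ is log-convex, so $\ell'=-F'/F$ is non-increasing. This gives the last inequality for $u\ge a$. For $u\le a$ it follows from $u^2\ell'(u)=N(u)\le N(a)=a^2\ell'(a)$.

\ref{A3} By \ref{A1} we have $|F(z)|\ge aF(a)/|z|$. Hence
\[
|\ell'(z)|=\frac{|F'(z)|}{|F(z)|}\le\frac{|z|}a\cdot\frac{-F'(a)}{F(a)}=\frac{|z|}a\,\ell'(a).
\]
If $|w-a|\le a/2$, then $|w|/\Re w\le2/\sqrt3$, and $\ell'(\Re w)\le4\ell'(a)$ by \ref{A2}. So $|\ell'(w)|\le\frac8{\sqrt3}\ell'(a)\le5\ell'(a)$. Cauchy's estimates on this disc give the bound for $\beta_j$.

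\ref{A4} We have $|\phi'(z)|\le\phi'(a)\le\phi(a)/a$. Since $t^2e^{-t}\le2(1-e^{-t})$ for $t\ge0$, also $|\phi''(z)|\le2\phi(a)/a^2$. The first two bounds now follow from $|\phi(z)|\ge\phi(a)$ and
\[
\ell'=\frac1z-\frac{\phi'}\phi,\qquad\ell''=-\frac1{z^2}-\frac{\phi''}\phi+\Big(\frac{\phi'}\phi\Big)^2 .
\]
On the disc $|w-z|\le a/2$ we have $|\ell'(w)|\le4/a$, and Cauchy's estimates give the third bound.
\end{proof}

\end{document}
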